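# Elliptic systems with a distinguished coefficient tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the second-order Legendre–Hadamard systems on $\mathbb R^m$, $m\ge3$, that admit a weakly singular double layer potential, that is, a distinguished coefficient tensor. We prove that this property forces a hidden rotational symmetry. Every such system is block triangular with isotropic diagonal blocks, and in the symmetric case it is a direct sum of rotation invariant systems. It follows that a symmetric system of at most $m$ equations has the property only if it decouples into scalar equations or is equivalent to the Lamé system. This determines all anisotropic elastic media with a pseudo-stress operator. Among the orthogonally invariant operators on trace-free symmetric tensors of rank at least two, the property singles out the Laplace operator and the conformally invariant higher spin Laplace operator.

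## 1 Introduction

In this article we ask which elliptic systems have a double layer potential that behaves like the harmonic one. The harmonic double layer kernel contains the factor $\langle x-y,\nu(y)\rangle$. This factor makes it weakly singular on smooth boundaries, and it underlies the compactness theorems of Fabes, Jodeit and Rivière [5] and of Hofmann, Mitrea and Taylor [8].

A system can be written in divergence form in many ways, and each way produces its own double layer. For the Lamé system, the double layer built from the traction is strongly singular, whereas the one built from the classical pseudo-stress operator is weakly singular [9]. Marín, Martell, D. Mitrea, I. Mitrea and M. Mitrea call a choice of coefficients *distinguished* when the factor $\langle x-y,\nu(y)\rangle$ appears. The existence of such a choice is a standing hypothesis in their theory of boundary value problems [11, 12], and in recent work such as [10].

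These references give a criterion in terms of the inverse symbol, together with uniqueness results. They show that scalar operators and the Lamé system have distinguished tensors, and that $\Delta-2\nabla\operatorname{div}$, which violates the Legendre–Hadamard condition, has none. To our knowledge, no structural description of the class was available. In particular, it was not known which anisotropic elastic media belong to it.

We show that the class consists of systems assembled from isotropic ones, although no symmetry is assumed (Theorem 4.2). For symmetric systems of at most $m$ equations, and hence for linear elasticity in every dimension $m\ge3$, we obtain a complete list (Theorems 5.1 and 5.2). For larger symmetric systems, what remains is one linear equation at a single point of the sphere (Proposition 6.1). We solve it for trace-free symmetric tensors of every rank, but we do not list its solutions for all representations of the spin group.

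Three standard tools enter the proof. The first is the spectral factorisation of matrix polynomials [6], known in elasticity through the Stroh formalism [15]. The second is the weight filtration of a nilpotent matrix, familiar from Hodge theory [14]. The third is the recovery of a representation from its traces [13]. The last section also uses the diagonalisation of the higher spin symbol by branching to $\mathrm{SO}(m-1)$, from De Bie, Eelbode and Roels [3].

Section 2 fixes the terminology. In section 3 we reduce to irreducible systems and compute their determinant, and in section 4 we construct the action of the spin group. Section 5 treats small systems and elasticity, and section 6 makes the connection with the higher spin Laplace operator. Two technical lemmas are proved in the appendix.

## 2 Preliminaries on elliptic systems

Throughout, $m\ge3$ and $V=\mathbb C^M$. We consider operators
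$$L=\sum_{r,s=1}^m A_{rs}\partial_r\partial_s,\qquad A_{rs}\in\operatorname{End}V,$$
with symbol $L(\xi)=\sum A_{rs}\xi_r\xi_s$. The family $A=(A_{rs})$ is called a *coefficient tensor* of $L$. The operator determines it up to a term that is antisymmetric in $r,s$.

**Definition 2.1.** By a *system* we mean such an operator satisfying the Legendre–Hadamard condition
$$\operatorname{Re}\langle L(\xi)v,v\rangle>0\qquad(0\ne\xi\in\mathbb R^m,\ 0\ne v\in V).$$
It is *symmetric* if $L(\xi)^*=L(\xi)$ for all real $\xi$.

Let $E$ be the fundamental solution with $\widehat E=-L(\xi)^{-1}$. It is smooth away from the origin and homogeneous of degree $2-m$. The double layer potential associated with $A$ has the kernel
$$-\sum_s\nu_s(y)F_s(x-y),\qquad F_s:=\sum_r(\partial_rE)A_{rs}.$$

**Definition 2.2** ([11, 12]). The tensor $A$ is *distinguished* if there is a matrix function $K$ with $F_s(x)=x_sK(x)$ for all $s$ and all $x\ne0$.

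Equivalently, $\sum\nu_sF_s(x)=0$ whenever $\nu\perp x$. This says that the leading singularity of the kernel, of order $|x-y|^{1-m}$, vanishes on every smooth hypersurface.

We encode $A$ by the matrix-valued one-forms
$$\alpha=\sum_{r,s}A_{rs}\xi_r\,d\xi_s,\qquad\theta=L(\xi)^{-1}\alpha,$$
and write $\theta_\xi(\nu)$ for the value of $\theta$ at the point $\xi$ on the vector $\nu$. Coefficient tensors of $L$ correspond to forms $\alpha$ with linear coefficients such that $\alpha_\xi(\xi)=L(\xi)$. The form $\theta$ is rational, is invariant under $\xi\mapsto t\xi$ for $t\ne0$, and satisfies $\theta_\xi(\xi)=I$. The symbol criterion of [11, 12] can be phrased as follows.

**Proposition 2.1.** *The tensor $A$ is distinguished if and only if $d\theta=0$.*

*Proof.* Definition 2.2 says that $x_jF_s=x_sF_j$ for all $j,s$. Up to a fixed constant, the Fourier transform of $F_s$ is the coefficient $\theta_s$ of $d\xi_s$. The condition therefore becomes $\partial_j\theta_s=\partial_s\theta_j$. No term at the origin occurs on either side, because the degrees of homogeneity $2-m$ and $-2$ both exceed $-m$. ∎

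Two systems are *equivalent* if $\widetilde L(\xi)=T^*L(S\xi)T$ with $T\in\mathrm{GL}(V)$ and $S\in\mathrm{GL}(m,\mathbb R)$. They are *congruent* if one can take $S=I$. An equivalence replaces $\theta$ by its pull-back under $S$, conjugated by $T$. It therefore preserves the existence of a distinguished tensor, and so does the formation of direct sums.

**Definition 2.3.** A system is *isotropic* if there are a nondegenerate complex quadratic form $q$ and representations $\rho,\rho'$ of the complex group $\mathrm{Spin}(q)$ on $V$ such that
$$L(g\xi)=\rho'(g)L(\xi)\rho(g)^{-1}.$$
It is *rotation invariant* if $L(g\xi)=\rho(g)L(\xi)\rho(g)^{-1}$ for a unitary representation $\rho$ of the compact group $\mathrm{Spin}(m)$.

We shall need the following classical factorisation. A proof is included in the appendix.

**Lemma 2.1.** *Let $\xi,\nu\in\mathbb R^m$ be linearly independent, and put $L(\tau)=L(\xi+\tau\nu)$. Then*
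$$L(\tau)=U_+(\tau)(\tau-B_+)=U_-(\tau)(\tau-B_-),$$
*where $U_\pm$ have degree one in $\tau$. The spectrum of $B_\pm$ lies in the half-plane $\pm\operatorname{Im}\tau>0$, and $U_\pm(\tau)$ is invertible for $\pm\operatorname{Im}\tau\ge0$. The solutions of $L(-i\partial_x)u=0$ that decay as $x\to\pm\infty$ are exactly the functions $e^{ixB_\pm}v$ with $v\in V$.*

## 3 Reduction to irreducible systems

In sections 3 and 4, $L$ is a system with a distinguished tensor. We first compute $\theta$ along real lines.

**Proposition 3.1.** *In the notation of Lemma 2.1,*
$$\theta_{\xi+\tau\nu}(\nu)=\tfrac12(\tau-B_+)^{-1}+\tfrac12(\tau-B_-)^{-1}.\tag{1}$$

*Proof.* The left-hand side equals $(\tau-B_+)^{-1}h(\tau)$, where $h=U_+^{-1}\alpha_{\xi+\tau\nu}(\nu)$ is holomorphic in the upper half-plane. By the resolvent identity, the sum of its principal parts in that half-plane is $(\tau-B_+)^{-1}P_+$, where
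$$P_+=\frac1{2\pi i}\oint(\zeta-B_+)^{-1}h(\zeta)\,d\zeta$$
and the contour encloses the spectrum of $B_+$. The lower half-plane is treated in the same way. Since the left-hand side of (1) is $\tau^{-1}I+O(\tau^{-2})$ at infinity, we get
$$\theta_{\xi+\tau\nu}(\nu)=(\tau-B_+)^{-1}P_++(\tau-B_-)^{-1}P_-,\qquad P_++P_-=I.$$

The set $\mathbb R^m\setminus\{0\}$ is simply connected, so $\theta=d\Theta$. We have $\Theta(t\xi)=\Theta(\xi)+(\log t)I$ for $t>0$. The difference $\Theta(-\xi)-\Theta(\xi)$ is both constant and odd, hence zero. Consequently
$$\pi i(P_+-P_-)=\lim_{R\to\infty}\int_{-R}^R\theta_{\xi+\tau\nu}(\nu)\,d\tau=\Theta(\nu)-\Theta(-\nu)=0.$$
Thus $P_\pm=\frac12I$. ∎

**Remark 3.1.** Formula (1) expresses $\theta$ in terms of $L$ alone, so the distinguished tensor is unique. It also shows, by contour integration, that the values of $\theta$ generate the same unital algebra $\mathcal B\subset\operatorname{End}V$ as the matrices $B_\pm$ of all real lines.

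**Definition 3.1.** The system is *irreducible* if $\mathcal B$ leaves no nonzero proper subspace of $V$ invariant. By Burnside's theorem, this means that $\mathcal B=\operatorname{End}V$.

**Proposition 3.2.** *The system $L$ is congruent to a block upper triangular system whose diagonal blocks are irreducible systems with distinguished tensors. If $L$ is symmetric, the congruent system is block diagonal.*

*Proof.* Let $V'$ be a nonzero proper invariant subspace. Write all matrices in blocks with respect to $V'\oplus V'^\perp$, so that $\theta$ and $B_\pm$ are upper triangular. On a real line,
$$L_{11}=U_{\pm,11}\,(\tau-B_{\pm,11}),\qquad L_{21}=U_{\pm,21}\,(\tau-B_{\pm,11}).$$
The block $L_{11}$ satisfies the Legendre–Hadamard condition. By Lemma 2.1, its determinant has exactly $\dim V'$ zeros in each half-plane. These are the eigenvalues of $B_{\pm,11}$, so $U_{\pm,11}$ is invertible for $\pm\operatorname{Im}\tau\ge0$.

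It follows that $L_{21}L_{11}^{-1}$ has no poles in $\tau$. Being bounded at infinity, it is constant on the line. Hence $L_{21}=\Xi L_{11}$ on $\mathbb R^m$ for a constant matrix $\Xi$. With
$$T=\begin{pmatrix}I&-\Xi^*\\0&I\end{pmatrix},$$
the system $\widetilde L=T^*LT$ is upper triangular, and so is its form $\widetilde\theta=T^{-1}\theta T$. The forms $\widetilde\theta_{ii}$ are closed, and $\widetilde L_{ii}\widetilde\theta_{ii}$ has linear coefficients. Both diagonal blocks therefore have distinguished tensors, and we conclude by induction on $M$. A symmetric triangular system is block diagonal. ∎

**Theorem 3.1.** *If $L$ is irreducible, then $\det L=c\,q^M$ with $c\ne0$ and $q$ a nondegenerate complex quadratic form. On every real line, $q(\xi+\tau\nu)$ has one zero in each open half-plane, and this zero is the only eigenvalue of the corresponding matrix $B_\pm$.*

*Proof.* Let $p$ be an irreducible factor of $\det L$. It has no nonzero real zeros. The linearly independent pairs $(\xi,\nu)$ form a connected set, since $m\geq3$. Comparing $(\xi,\nu)$ with $(\xi,-\nu)$, we see that $p(\xi+\tau\nu)$ has equally many zeros in the two half-planes.

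The form $\theta$ is closed and holomorphic on $\{\det L\ne0\}\subset\mathbb C^m$. The smooth points of the reduced hypersurface $\{\det L=0\}$ that lie on $\{p=0\}$ form a connected set. By Stokes' theorem, the residue of $\theta$ there is a constant matrix $R_p$.

A generic real line meets the reduced hypersurface transversally in smooth points. By (1), $2R_p$ is then the spectral projection of $B_\pm$ at each zero of $p$ in the corresponding half-plane. These projections are nonzero, and projections for distinct eigenvalues have product zero. So $p$ has exactly one zero in each half-plane, and $\deg p=2$.

Moreover, $2R_p$ commutes with $B_\pm$ for generic lines, and hence with $\mathcal B$. Irreducibility gives $2R_p=I$. Thus $B_+$ has a single eigenvalue, and $\det L$ has a single irreducible factor $q$.

Finally, suppose that $a+ib\neq0$ lies in the radical of $q$, with $a,b$ real. Then $q(xa+yb)=q(a)(x+iy)^2$. If $a$ and $b$ are linearly dependent, $q$ has a nonzero real zero. If they are independent, $q(a+\tau b)$ has both zeros in one half-plane. Both cases are impossible. ∎

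## 4 Construction of the rotational symmetry

Let $L$ be irreducible, and let $q(\cdot,\cdot)$ be the bilinear form of $q$. The group $G=\mathrm{SO}(q,\mathbb C)$ acts transitively on the variety
$$\mathcal X=\{(\xi_+,\xi_-):q(\xi_+)=q(\xi_-)=0,\ 2q(\xi_+,\xi_-)=1\}.$$
For a point of $\mathcal X$ we have $q(z\xi_++\xi_-)=z$. We put
$$L(z)=L(z\xi_++\xi_-),\qquad\vartheta(z)=\theta_{z\xi_++\xi_-}(\xi_+).$$
Both $L(z)^{-1}$ and $\vartheta(z)$ are Laurent polynomials in $z$, and their coefficients are regular functions on $\mathcal X$. Define $\mathcal N=\mathcal N(\xi_+,\xi_-)$ to be $-2$ times the constant term of $\vartheta$.

**Lemma 4.1.** *The matrices $\mathcal N$ are nilpotent and generate $\operatorname{End}V$ as a unital algebra. As $z\to\infty$,*
$$2\vartheta(z)=-\mathcal N-z\mathcal N^2-z^2\mathcal N^3-\dots+O(z^{-1}),\tag{2}$$
$$(I-z\mathcal N)L(z)^{-1}=O(z^{-1}),\qquad L(z)(I-z\mathcal N)^{-1}=O(z).\tag{3}$$

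*Proof.* Suppose first that $\xi_\pm$ span the complexification of a real plane with basis $\xi,\nu$. Write $x\xi+y\nu=a\xi_++b\xi_-$. Replacing $\nu$ by $-\nu$ if necessary, we may assume that $\xi_\pm$ is proportional to $\xi+\tau_\pm\nu$, where $\tau_\pm$ is the eigenvalue of $B_\pm$.

The matrix $y-xB_+$ is nilpotent at $\xi_+$ and invertible at $\xi_-$, and the reverse holds for $y-xB_-$. Hence
$$y-xB_+=\beta_+(b-a\mathcal N_+),\qquad y-xB_-=\beta_-(a-b\mathcal N_-),$$
with $\beta_\pm$ invertible and $\mathcal N_\pm$ nilpotent. By (1), homogeneity and $\theta_\xi(\xi)=I$, the restriction of $\theta$ to the plane is
$$\tfrac12(b-a\mathcal N_+)^{-1}d(b-a\mathcal N_+)+\tfrac12(a-b\mathcal N_-)^{-1}d(a-b\mathcal N_-).$$
Setting $a=z$ and $b=1$ gives (2) and $\mathcal N_+=\mathcal N(\xi_+,\xi_-)$. In the same way, $\mathcal N_-=\mathcal N(\xi_-,\xi_+)$. The displayed formula also shows that the values of $\mathcal N$ generate $\mathcal B=\operatorname{End}V$.

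Lemma 2.1 gives $L(z)=(zU_1+U_0)(I-z\mathcal N)$ for some matrices $U_0,U_1$. Since $\det L(z)=cz^M$ and $\det(I-z\mathcal N)=1$, the matrix $U_1$ is invertible. This proves (3).

Nilpotency, (2) and (3) amount to the vanishing of certain regular functions on $\mathcal X$. The real planes form a maximal totally real submanifold of the complex Grassmannian. These functions therefore vanish on all of the irreducible variety $\mathcal X$. ∎

Fix $(e_+,e_-)\in\mathcal X$, and regard $\mathcal N$ as the function $g\mapsto\mathcal N(ge_+,ge_-)$ on $G$. The Lie algebra $\mathfrak g$ acts on functions by
$$(Zf)(g)=\tfrac{d}{d\epsilon}\big|_{\epsilon=0}f(g\exp\epsilon Z).$$
Let $h\in\mathfrak g$ satisfy $he_\pm=\pm e_\pm$ and vanish on $\{e_+,e_-\}^\perp$. It defines a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_0=\mathbb Ch\oplus\mathfrak{so}(m-2)$. The spaces $\mathfrak g_{-1}$ and $\mathfrak g_1$ consist of the elements $X_e$ and $Y_e$, for $e\perp e_\pm$, determined by
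$$X_ee_+=e,\quad X_ee_-=0,\qquad Y_ee_+=0,\quad Y_ee_-=e.$$

**Lemma 4.2.** *The subalgebra $\mathfrak{so}(m-2)$ annihilates $\mathcal N$, and $h\mathcal N=2\mathcal N$. Moreover,*
$$Y_e\mathcal N=\mathcal N\,(X_e\mathcal N)=(X_e\mathcal N)\,\mathcal N.\tag{4}$$

*Proof.* The first claim holds because $\mathfrak{so}(m-2)$ annihilates $e_\pm$. Replacing $(\xi_+,\xi_-)$ by $(t\xi_+,t^{-1}\xi_-)$ changes $\vartheta(z)$ into $t^2\vartheta(t^2z)$, which gives the second.

For (4), put
$$\eta(z)=\theta_{zge_++ge_-}(ge)=\sum_j\eta_jz^j.$$
Pull back $d\theta=0$ by the map $(z,\epsilon)\mapsto g\exp(\epsilon Z)(ze_++e_-)$, first with $Z=X_e$ and then with $Z=Y_e$. This gives
$$X_e\vartheta=\partial_z(z\eta),\qquad Y_e\vartheta=\partial_z\eta.$$
Comparing coefficients with (2), we find
$$X_e\mathcal N=-2\eta_0,\qquad X_e(\mathcal N^2)=-4\eta_1,\qquad Y_e\mathcal N=-2\eta_1.$$
The form $\alpha$ has linear coefficients, so (3) implies $(I-z\mathcal N)\eta=O(1)$. In particular $\eta_1=\mathcal N\eta_0$. Therefore $Y_e\mathcal N=\mathcal N(X_e\mathcal N)$ and $X_e(\mathcal N^2)=2\mathcal N(X_e\mathcal N)$, and (4) follows from the product rule. ∎

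Let $\mathcal R$ be the unital algebra of matrix-valued functions on $G$ generated by the derivatives
$$X_1\cdots X_j\mathcal N,\qquad j\ge0,\quad X_i\in\mathfrak g_{-1}.$$
Such a derivative is an eigenfunction of $h$ with eigenvalue $2-j$, which we call its *weight*. The weight of a product is the sum of the weights.

The algebra $\mathcal R$ is stable under $\mathfrak g_{-1}$ and $\mathfrak g_0$. For $Y\in\mathfrak g_1$ we have
$$YX_1\cdots X_j\mathcal N=X_1\cdots X_jY\mathcal N+\sum_iX_1\cdots[Y,X_i]\cdots X_j\mathcal N,$$
and this lies in $\mathcal R$ by (4). Thus $\mathcal R$ is stable under $\mathfrak g$. The regular functions on $G$ form a union of finite-dimensional $G$-modules, so $\mathcal R$ is also stable under right translations.

The commutation relation in (4) has the following consequence, which is proved in the appendix.

**Lemma 4.3.** *Every product of generators of $\mathcal R$ with positive weight has trace zero.*

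**Proposition 4.1.** *There is a representation $\rho$ of $\mathrm{Spin}(q)$ on $V$ such that*
$$\mathcal N(g\xi_+,g\xi_-)=\rho(g)\,\mathcal N(\xi_+,\xi_-)\,\rho(g)^{-1}.$$

*Proof.* The traces of the elements of $\mathcal R$ form a union $\mathcal T$ of finite-dimensional $G$-modules. By Lemma 4.3, $h$ has no positive eigenvalue on $\mathcal T$. Since $h$ is conjugate to $-h$ in $G$, it acts as zero. The spaces $\mathfrak g_{\pm1}=[h,\mathfrak g_{\pm1}]$ then act as zero too, and they generate $\mathfrak g$. Hence $\operatorname{tr}f$ is constant for every $f\in\mathcal R$.

Evaluation at any point $g$ maps $\mathcal R$ onto $\operatorname{End}V$. Indeed, $\mathcal R$ contains all right translates of $\mathcal N$, so the image contains all values of $\mathcal N$.

Evaluation is also injective. If $f(g)=0$, then the constant function $\operatorname{tr}(ff')$ vanishes for every $f'\in\mathcal R$. By surjectivity at any other point $g'$, this forces $f(g')=0$.

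So evaluation at the identity identifies $\mathcal R$ with $\operatorname{End}V$. Right translation becomes a rational action $\sigma$ of $G$ by algebra automorphisms, with $f(g)=\sigma(g)f(1)$. Taking for $f$ a right translate of $\mathcal N$, we get $\mathcal N(gg')=\sigma(g)\mathcal N(g')$. The automorphism group of $\operatorname{End}V$ is $\mathrm{PGL}(V)$, and $\mathrm{Spin}(q)$ is simply connected. Hence $\sigma$ lifts to the required representation. ∎

It remains to pass from $\mathcal N$ back to the symbol.

**Theorem 4.1.** *An irreducible system with a distinguished tensor is isotropic. If it is symmetric, it is equivalent to a rotation invariant system.*

*Proof.* Fix $g\in\mathrm{Spin}(q)$, and consider the rational function $F(\xi)=L(g\xi)\rho(g)L(\xi)^{-1}$, which is homogeneous of degree zero. At $\xi=z\xi_++\xi_-$, Proposition 4.1 gives
$$F=\Big[L(g\xi)\big(I-z\mathcal N(g\xi_+,g\xi_-)\big)^{-1}\Big]\,\rho(g)\,\Big[\big(I-z\mathcal N(\xi_+,\xi_-)\big)L(\xi)^{-1}\Big].$$
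By (3), this Laurent polynomial is bounded as $z\to\infty$. Interchanging $\xi_+$ and $\xi_-$ shows that it is also bounded as $z\to0$. So $F$ is constant on every nondegenerate plane.

Two generic vectors span such a plane, so $F$ equals a constant $\rho'(g)$. The identity $L(g\xi)=\rho'(g)L(\xi)\rho(g)^{-1}$ shows that $\rho'$ is a representation.

Now let $L$ be symmetric. Then $\det L>0$ on real nonzero vectors, so $q$ is a multiple of a real positive definite form. After a real change of variables, $q=|\xi|^2$. For $g$ in the compact group $\mathrm{Spin}(m)$, put $C=\rho'(g)^*\rho(g)$. Taking adjoints in the identity above yields
$$C^*L(\xi)=L(\xi)C.$$
Thus $C$ preserves the spaces of decaying solutions in Lemma 2.1, and so it commutes with all $B_\pm$. By irreducibility, $C$ is a scalar. This scalar is a character of $\mathrm{Spin}(m)$, hence equal to $1$. We obtain $\rho'=(\rho^*)^{-1}$, and a congruence makes $\rho$ unitary. ∎

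Together with Proposition 3.2, this gives our main theorem.

**Theorem 4.2.** *Let $L$ be a Legendre–Hadamard system on $\mathbb R^m$, $m\ge3$, with a distinguished coefficient tensor.*

1. *$L$ is congruent to a block upper triangular system whose diagonal blocks are isotropic and have distinguished tensors. In particular, $\det L$ is a product of quadratic forms.*
2. *If $L$ is symmetric, it is congruent to a direct sum of systems with distinguished tensors, each of which is equivalent to a rotation invariant system.*

The Euclidean structure may differ from one block to another.

## 5 Small systems and anisotropic elasticity

By a *Lamé system* we mean a system with $M=m$ and symbol $a|\xi|^2I+b\,\xi\xi^T$, where $a>0$ and $a+b>0$.

**Theorem 5.1.** *A symmetric system with $M\le m$ has a distinguished tensor if and only if it is congruent to a diagonal system or equivalent to a Lamé system. If $L$ has real coefficients, the congruence or equivalence can be chosen real.*

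*Proof.* For a scalar operator, the symmetric tensor gives the closed form $\theta=dL/(2L)$. The Lamé case is classical, and it is also the case $k=1$ of Theorem 6.1 below. This proves sufficiency.

Conversely, consider a rotation invariant block from Theorem 4.2, acting on a space $V$ with $\dim V\le m$. If its symbol vanishes on the complex null cone, it is $|\xi|^2$ times a positive matrix, and it can be diagonalised. Otherwise $\operatorname{End}V$ contains the module $\mathcal H_2$ of harmonic quadratic forms, whose highest weight is $(2,0,\dots,0)$.

We claim that $V$ is then the vector representation.

- Let $m\ne4$. By Weyl's dimension formula, the irreducible representations of dimension at most $m$ are trivial, spinor or vector representations. The weights of the first two kinds have entries $0$ or $\pm\frac12$, so $(2,0,\dots,0)$ is not a difference of two of them.
- Let $m=4$, so that $\mathrm{Spin}(4)=\mathrm{SU}(2)\times\mathrm{SU}(2)$ and $\mathcal H_2$ has spins $(1,1)$. If $V$ is not the vector representation, each irreducible summand is trivial on one factor. Then $V$ would have to contain both $(1,0)$ and $(0,1)$, and its dimension would be at least six.

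The claim follows. There is thus a single block, with $M=m$, and the invariant symbols on the vector representation are $a|\xi|^2I+b\,\xi\xi^T$.

Finally, let $L$ be real. In the diagonal case, normalise $L(e_1)=I$ by a real congruence. The real symmetric matrices $L(\xi)$ then commute, so they are orthogonally diagonalisable.

In the Lamé case with $b\ne0$, write $B=T^*S$. On the complex null cone of $|S\xi|^2$ we have $L(\xi)=b\,(B\xi)(\overline B\xi)^T$. This matrix equals its transpose, so every null vector is an eigenvector of $B^{-1}\overline B$. Hence $B^{-1}\overline B$ is scalar, and $T$ is real up to a phase. ∎

**Remark 5.1.** Arbitrarily small perturbations of the vector Laplacian can fail to have a distinguished tensor. For $0<\epsilon<1$, the system
$$\begin{pmatrix}\Delta+\epsilon\partial_1^2&\epsilon\partial_2^2\\ \epsilon\partial_2^2&\Delta\end{pmatrix}$$
has none, since $L(e_3)=I$ while $L(e_1)$ and $L(e_2)$ do not commute.

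An elastic medium is given by a real tensor $C_{irjs}$ with the usual major and minor symmetries. Its system is described by the biquadratic form
$$f(\xi,v)=v^TL(\xi)v=\sum C_{irjs}\,v_i\xi_rv_j\xi_s,$$
which satisfies $f(\xi,v)=f(v,\xi)$. The conormal derivative of a distinguished tensor is a pseudo-stress operator for the medium.

**Theorem 5.2.** *A strongly elliptic elastic medium in $\mathbb R^m$, $m\ge3$, has a distinguished tensor if and only if a substitution $(\xi,v)\mapsto(S\xi,Sv)$ with $S\in\mathrm{GL}(m,\mathbb R)$ brings $f$ into one of the following forms:*

1. *$\mu|\xi|^2|v|^2+\kappa\langle v,J\xi\rangle^2$, where $\mu>0$, $\mu+\kappa>0$, and $J$ is orthogonal with $J^T=\pm J$;*
2. *$\sum_{i,j}c_{ij}\,\xi_i^2v_j^2$, where $c_{ij}=c_{ji}>0$.*

*Proof.* The first form is equivalent to a Lamé system and the second is diagonal, so both have distinguished tensors. For the converse we apply Theorem 5.1.

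In the diagonal case, a substitution gives $f=\sum_jq_j(\xi)v_j^2$. By symmetry this also equals $\sum_i\xi_i^2q_i(v)$. Every $q_j$ is therefore diagonal, and we obtain the second form.

In the Lamé case with $b\ne0$, a substitution gives
$$f=a|\xi|^2|Tv|^2+b\langle Tv,\xi\rangle^2$$
with $T$ real and invertible. For a complex null vector $\xi$, the symmetry of $f$ reads
$$a\,(T\xi)^T(T\xi)\,|v|^2=b\big((\xi^TTv)^2-(v^TT\xi)^2\big).$$
As a quadratic form in $v$, the right-hand side has rank at most $2<m$. Hence $(T\xi)^T(T\xi)=0$ on the null cone, so $T$ is a multiple of an orthogonal matrix. This gives the first form with $J$ orthogonal. Symmetry then requires $\langle v,J\xi\rangle^2=\langle v,J^T\xi\rangle^2$, that is, $J^T=\pm J$. ∎

**Remark 5.2.** For $m=3$, Theorem 5.2 leaves exactly the linear images of three families, written here in Voigt notation:

- the isotropic media;
- the transversely isotropic media with $C_{11}=C_{33}$, $C_{44}=C_{66}$ and $C_{13}+C_{44}=-(C_{12}+C_{66})$, which correspond to $J=\operatorname{diag}(1,1,-1)$;
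- the orthotropic media with $C_{23}+C_{44}=C_{13}+C_{55}=C_{12}+C_{66}=0$.

Together they form a set of dimension at most $12$ in the $21$-dimensional space of elasticity tensors.

## 6 Connection with the higher spin Laplace operator

Theorem 4.2 leaves us with rotation invariant systems. For these, the existence of a distinguished tensor can be tested at one point.

Let $H$ be $\mathrm{Spin}(m)$ or $\mathrm O(m)$, and suppose that $L(g\xi)=\rho(g)L(\xi)\rho(g)^{-1}$ for $g\in H$. Put $L_0=L(e_m)$. For $j<m$, let $R_j$ be the image under $d\rho$ of the infinitesimal rotation with $e_m\mapsto e_j$ and $e_j\mapsto-e_m$.

**Proposition 6.1.** *The system $L$ has a distinguished tensor if and only if there are an $H$-equivariant linear map $W:\Lambda^2\mathbb R^m\to\operatorname{End}V$ and a matrix $N_0$, commuting with the stabiliser of $e_m$, such that*
$$L_0[R_j,N_0]=\tfrac12[R_j,L_0]+W(e_m\wedge e_j),\qquad1\le j<m.\tag{5}$$

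*Proof.* Every coefficient tensor has the form $\alpha=\frac12dL+W(\xi\wedge d\xi)$ for a linear map $W$. A distinguished tensor is unique, so its $W$ and $\theta$ are equivariant. Write $\theta=d(\log|\xi|\,I+N)$, with $N$ homogeneous of degree zero and of mean zero on the sphere. Then $N$ is equivariant. Evaluating $L\theta=\alpha$ at $e_m$ on the vector $e_j$ gives (5), with $N_0=N(e_m)$.

Conversely, extend $N_0$ to an equivariant function $N$ of degree zero. The forms $L\,d(\log|\xi|\,I+N)$ and $\frac12dL+W(\xi\wedge d\xi)$ are equivariant and have the same homogeneity. By (5) they agree at $e_m$, and hence everywhere. Proposition 2.1 completes the proof. ∎

We apply this to the space $V=\mathcal H_k$ of harmonic polynomials of degree $k\ge1$ in a variable $u\in\mathbb R^m$. It models the trace-free symmetric tensors of rank $k$. For real $t$, consider the $\mathrm O(m)$-invariant operators
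$$L_t=\Delta_x-t\Big(\langle u,\partial_x\rangle-\frac{|u|^2}{2k+m-4}\langle\partial_u,\partial_x\rangle\Big)\langle\partial_u,\partial_x\rangle.$$
Since the trivial module and $\mathcal H_2$ each occur once in $\operatorname{End}\mathcal H_k$, every invariant second-order operator is a linear combination of $L_0$ and $L_1$. The value $t=4/(2k+m-2)$ gives the conformally invariant higher spin Laplace operator $\mathcal D_k$ of [3]; see also [1].

As in [3], we diagonalise the symbol by branching. Under $\mathrm O(m-1)$ we have $\mathcal H_k=V_0\oplus\dots\oplus V_k$, where $V_l\cong\mathcal H_l(\mathbb R^{m-1})$; see [7]. On $\mathcal H_k$,
$$\sum_{j<m}R_j^2=|u|^2\partial_{u_m}^2-(2k+m-4)\,u_m\partial_{u_m}-k.$$
The left-hand side is a difference of Casimir operators, and it acts on $V_l$ as $l(l+m-3)-k(k+m-2)$. The symbol $L_t(e_m)$ therefore acts on $V_l$ as
$$\lambda_l=1-\gamma\,(k-l)(k+l+m-3),\qquad\gamma=\frac t{2k+m-4}.\tag{6}$$
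So $L_t$ is symmetric, and it satisfies the Legendre–Hadamard condition exactly when $\lambda_0>0$.

**Theorem 6.1.** *Assume that $\lambda_0>0$. Then $L_t$ has a distinguished tensor if and only if*
$$k=1,\qquad\text{or}\qquad t=0,\qquad\text{or}\qquad t=\frac4{2k+m-2}.$$
*The last value satisfies $\lambda_0>0$ exactly when $m\ge5$.*

*Proof.* Take $H=\mathrm O(m)$ in Proposition 6.1. Up to a factor, there is only one way to contract a bivector with two trace-free symmetric tensors of rank $k$. Hence $W(e_m\wedge e_j)=wR_j$ for a scalar $w$. By Schur's lemma, $N_0$ acts on $V_l$ as a scalar $n_l$.

The $R_j$ transform as a vector under $\mathrm O(m-1)$, so they map $V_l$ into $V_{l-1}\oplus V_{l+1}$. They are skew-adjoint and $\mathcal H_k$ is irreducible, so each block between neighbouring summands is nonzero for some $j$. With $\delta_l=n_{l+1}-n_l$, equation (5) is therefore equivalent to
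$$\lambda_l\delta_l=\tfrac12(\lambda_{l+1}-\lambda_l)+w,\qquad\lambda_{l+1}\delta_l=\tfrac12(\lambda_{l+1}-\lambda_l)-w\qquad(0\le l<k).$$
Adding and subtracting, we find
$$\delta_l=\frac{\lambda_{l+1}-\lambda_l}{\lambda_{l+1}+\lambda_l},\qquad-2w=\frac{(\lambda_{l+1}-\lambda_l)^2}{\lambda_{l+1}+\lambda_l}.$$
A solution exists precisely when the last quotient does not depend on $l$. This holds for $t=0$ and for $k=1$.

In the remaining cases, put $y_l=2l+m-2$. By (6),
$$\lambda_{l+1}-\lambda_l=\gamma y_l,\qquad\lambda_{l+1}+\lambda_l=\tfrac12\gamma y_l^2+2-\tfrac12t(2k+m-2).$$
For $k\ge2$ and $t\neq0$, the quotient is independent of $l$ if and only if $t(2k+m-2)=4$. For this value,
$$\lambda_l=\frac{(2l+m-4)(2l+m-2)}{(2k+m-4)(2k+m-2)},$$
and $\lambda_0$ is positive exactly when $m\ge5$. ∎

**Remark 6.1.** For $\mathcal D_k$ with $m\geq5$, the numbers $n_l$ are strictly increasing. The algebra $\mathcal B$ thus contains the projections onto all zonal harmonics, and the system is irreducible. So the list of Theorem 5.1 does not extend to arbitrary $M$.

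The existence of a distinguished tensor for $\mathcal D_k$ agrees with the explicit half-space Poisson kernel found in [4]. Theorem 6.1 adds the converse: for $k\ge2$, no member of the family other than $\Delta$ and $\mathcal D_k$ has one.

## Appendix A Proof of the factorisation and trace lemmas

*Proof of Lemma 2.1.* The leading coefficient $L(\nu)$ is invertible, and $\det L(\tau)$ has no real zeros. The $2M$-dimensional solution space of $L(-i\partial_x)u=0$ is therefore a direct sum $\mathcal S_+\oplus\mathcal S_-$, where the elements of $\mathcal S_\pm$ decay exponentially as $x\to\pm\infty$. The dimension of $\mathcal S_\pm$ is the number of zeros of $\det L(\tau)$ in the half-plane $\pm\operatorname{Im}\tau>0$.

Let $u\in\mathcal S_+$ satisfy $u(0)=0$. Extend its restriction to $x\geq0$ by zero, obtaining $\widetilde u\in H^1(\mathbb R)$. Integration by parts and Plancherel's theorem give
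$$\int_{\mathbb R}\big\langle L(\tau)\widehat{\widetilde u}(\tau),\widehat{\widetilde u}(\tau)\big\rangle\,d\tau=0.$$
By the Legendre–Hadamard condition, $u=0$. The same argument applies to $\mathcal S_-$. Evaluation at $0$ is thus injective on both spaces, and by counting dimensions it is bijective.

Under this bijection, the operator $-i\partial_x$ on $\mathcal S_\pm$ becomes a matrix $B_\pm$ with spectrum in the corresponding half-plane. The elements of $\mathcal S_\pm$ are the functions $e^{ixB_\pm}v$. Substituting them into the equation shows that $B_\pm$ is a right root of $L(\tau)$, so $L(\tau)=U_\pm(\tau)(\tau-B_\pm)$. The factor $\det(\tau-B_\pm)$ accounts for all $M$ zeros in its half-plane. Hence $U_\pm$ is invertible in the closed half-plane. ∎

*Proof of Lemma 4.3.* We may assume that $\mathcal N$ is not identically zero. There are finitely many nilpotent conjugacy classes, so $\mathcal N$ has constant Jordan type on a nonempty open subset of $G$. On a smaller open set we can write
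$$\mathcal N=\phi\,\mathcal N_0\,\phi^{-1},$$
with $\mathcal N_0$ constant and $\phi$ holomorphic with values in $\mathrm{GL}(V)$.

By the Jacobson–Morozov theorem [2], $\mathcal N_0$ is the raising element of an $\mathfrak{sl}(2)$-triple. The semisimple element of the triple defines an algebra grading
$$\operatorname{End}V=\bigoplus_{w\in\mathbb Z}\mathfrak e_w,\qquad\mathcal N_0\in\mathfrak e_2.$$
For $w\geq0$, the map $(\operatorname{ad}\mathcal N_0)^w:\mathfrak e_{-w}\to\mathfrak e_w$ is bijective. In particular, $(\operatorname{ad}\mathcal N_0)^2$ is injective on $\mathfrak e_w$ for $w\le-2$, so its kernel lies in $\mathfrak e_{\ge-1}$.

For $X\in\mathfrak g_{-1}$, put $Z=\phi^{-1}X\phi$. Then $X\mathcal N=\phi[Z,\mathcal N_0]\phi^{-1}$. By (4) this commutes with $\mathcal N$, which means that $(\operatorname{ad}\mathcal N_0)^2Z=0$. So $Z$ takes values in $\mathfrak e_{\ge-1}$.

Now let $f=\phi f_0\phi^{-1}$, where $f_0$ takes values in $\mathfrak e_{\ge w}$. Then
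$$Xf=\phi\big(Xf_0+[Z,f_0]\big)\phi^{-1},$$
and the expression in parentheses takes values in $\mathfrak e_{\ge w-1}$. By induction, $X_1\cdots X_j\mathcal N$ takes values in $\phi\,\mathfrak e_{\ge2-j}\,\phi^{-1}$. A product of weight $w$ therefore takes values in $\phi\,\mathfrak e_{\ge w}\,\phi^{-1}$.

For $w>0$ these matrices have trace zero. The trace is a regular function on the connected group $G$ that vanishes on an open set, so it vanishes identically. ∎
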